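\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Components and cliques in the graph of symmetric primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two odd primes $p,q$ form a symmetric pair if $\gcd(p-1,q-1)=|p-q|$. We show unconditionally that the graph formed by these pairs has infinitely many non-trivial connected components, answering a question of Banks, Pollack and Pomerance. There are arbitrarily large components which are complete graphs on consecutive primes, and every finite graph is an induced subgraph of a finite component. We also show that for $m\ge 3$ only $O_m(\pi(x)/(\log x)^{m-2})$ primes up to $x$ lie in a complete subgraph on $m$ vertices, which we expect to be the true order of magnitude.
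\end{abstract}
\maketitle

\section{Introduction}
Let $p$ and $q$ be distinct odd primes. We say that they form a \textit{symmetric pair} if $\gcd(p-1,q-1)=|p-q|$. This notion is due to Fletcher, Lindgren and Pomerance \cite{FLP}, who showed that these are exactly the pairs for which the two triangles in Eisenstein's proof of quadratic reciprocity contain equally many lattice points. Let $\mathcal{G}$ be the graph on the odd primes whose edges are the symmetric pairs. Almost all primes are isolated vertices of $\mathcal{G}$ by \cite{FLP}, and we call a component \textit{non-trivial} if it has at least two vertices. Banks, Pollack and Pomerance \cite[Section 5]{BPP} asked the following.

\begin{question}\label{q:Components}
Does $\mathcal{G}$ have infinitely many non-trivial connected components?
\end{question}

Even the existence of infinitely many edges was left open in \cite{FLP}. It was established in \cite{BPP}, where the Maynard--Tao theorem \cite{MaynardGaps} was combined with a construction of Heath-Brown \cite{HB} to find arbitrarily long strings of consecutive primes which are pairwise adjacent. That argument says nothing about the other neighbours of these primes, and so allows all the strings to lie in one component. Kalmynin \cite{Kalmynin} found the component $\{3343,4457\}$, and showed that Dickson's prime $k$-tuples conjecture would give a positive answer to Question \ref{q:Components}.

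A prime is called \textit{$m$-symmetric} if it lies in a complete subgraph of $\mathcal{G}$ on $m$ vertices. Let $S_m(x)$ count the $m$-symmetric primes up to $x$. It is shown in \cite{BPP} that $S_m(x)\gg_m\pi(x)/(\log x)^{O_m(1)}$ and that
\begin{equation}\label{eq:BPP}
S_2(x)\le \frac{\pi(x)(\log\log x)^{O(1)}}{(\log x)^{0.08607\ldots}},
\end{equation}
and a second question is raised there.

\begin{question}\label{q:Cliques}
What can be said about the exponent of $\log x$ in $S_m(x)$?
\end{question}

In this paper we answer Question \ref{q:Components} without any unproved hypothesis, and we show that the finite components of $\mathcal{G}$ are very varied. For Question \ref{q:Cliques} we prove an upper bound with what should be the correct exponent for every $m\ge3$.

\section{Cliques and regular sets}
For distinct positive integers $a,b$ we write $a\sim b$ if $a-b$ divides $a$. This is equivalent to $\gcd(a,b)=|a-b|$, and it forces $a/2\le b\le 2a$. Odd primes $p,q$ are adjacent in $\mathcal{G}$ exactly when $p-1\sim q-1$. An \textit{$m$-clique} is a set of $m$ positive integers, any two of which are related by $\sim$.

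Given any integers $a_1<\dots<a_m$, let $g$ be the greatest common divisor of their differences, and put $h_j=(a_j-a_1)/g$. We call $\mathbf{h}=(h_1,\dots,h_m)$ the \textit{shape} of the set and $h_m$ its \textit{height}, and we define
\[\ell(\mathbf{h})=\operatorname{lcm}\{h_j-h_i:1\le i<j\le m\}.\]
If the set is an $m$-clique then $g|a_1$, and so
\begin{equation}\label{eq:Param}
a_j=g(n+h_j),\qquad (h_j-h_i)\mid (n+h_i)\quad\text{for all }i\ne j,
\end{equation}
for some $n\in\mathbb{N}$. In particular, the shape determines $n$ modulo $\ell(\mathbf{h})$, and $h_j|n$ for $j\ge2$.

It is convenient to sieve with linear functions whose behaviour at small primes has already been fixed. Let $\mathcal{L}=\{L_1,\dots,L_r\}$, where $L_i(n)=\alpha_in+\beta_i$ has positive integer coefficients. We call $\mathcal{L}$ \textit{regular} if there is a square-free integer $V$, divisible by every prime up to $r$, such that
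\begin{enumerate}
\item each $\alpha_i$ has the same prime factors as $V$, and each $\beta_i$ is coprime to $V$;
\item for every prime $p\nmid V$, the zeros of $L_1,\dots,L_r$ modulo $p$ are distinct.
\end{enumerate}
No two functions in a regular set are proportional, and its singular series
\[\mathfrak{S}=\Bigl(\frac{V}{\phi(V)}\Bigr)^r\prod_{p\nmid V}\Bigl(1-\frac{r}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-r}\]
is positive.

\section{Main Results}
\begin{theorem}\label{thm:Main}
There is an absolute constant $C$ with the following property. Let $m\ge2$, and let $\Gamma$ be a finite graph with at least $Cm^2$ vertices. Then, for large $x$, there are
\[\gg_{\Gamma,m}\frac{x}{(\log x)^{\exp(Cm)}}\]
pairwise disjoint sets $\mathcal{P}$ of primes up to $x$ such that
\begin{enumerate}
\item $\mathcal{P}$ is a union of connected components of $\mathcal{G}$;
\item $m\le\#\mathcal{P}\le Cm$, and the graph induced by $\mathcal{G}$ on $\mathcal{P}$ is isomorphic to an induced subgraph of $\Gamma$;
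\item $\mathcal{P}$ consists of consecutive primes in an interval of length $O_{\Gamma,m}(1)$.
\end{enumerate}
\end{theorem}

We have no control over which induced subgraph appears, so the theorem is most useful when all large induced subgraphs of $\Gamma$ share some feature. We give two consequences of this kind.

\begin{theorem}\label{thm:Complete}
For every $m\ge2$ there is an integer $v\in[m,Cm]$ such that infinitely many components of $\mathcal{G}$ are complete graphs on $v$ consecutive primes. In particular, $\mathcal{G}$ has infinitely many non-trivial components.
\end{theorem}

Theorem \ref{thm:Complete} answers Question \ref{q:Components}. It also strengthens \cite[Theorem 1.2]{BPP}, which produces strings of pairwise adjacent consecutive primes but does not separate them from the rest of the graph.

Let $\mathcal{F}_v$ be the set of isomorphism classes of graphs on $v$ vertices which occur infinitely often as a component of $\mathcal{G}$.

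\begin{theorem}\label{thm:Variety}
Every finite graph is an induced subgraph of a member of $\mathcal{F}_v$ for some $v$. Moreover, for every large $m$ there is an integer $v\in[m,4Cm]$ such that
\[\#\mathcal{F}_v\ge 2^{\binom v2}v^{-3v}.\]
\end{theorem}

There are at most $2^{\binom v2}$ graphs on $v$ vertices, so Theorem \ref{thm:Variety} determines $\log\#\mathcal{F}_v$ asymptotically for these $v$. One expects every finite connected graph to occur infinitely often. We are unable to prove this for any specified graph with an edge. We also leave open the question, likewise from \cite{BPP}, of whether $\mathcal{G}$ has an infinite component.

Our last result concerns Question \ref{q:Cliques}.

\begin{theorem}\label{thm:Cliques}
For every fixed $m\ge3$ we have
\[S_m(x)\ll_m\frac{\pi(x)}{(\log x)^{m-2}}.\]
\end{theorem}

The only earlier upper bound that we know of is the one inherited from \eqref{eq:BPP}. Theorem \ref{thm:Cliques} shows that the exponent tends to infinity with $m$.

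Heuristically the bound is sharp. By \cite{HB} there are $m$-cliques for every $m$, and \eqref{eq:Param} then gives $\gg_m x\log x$ of them up to $x$ with one fixed shape. A proportion of order $(\log x)^{-m}$ of these should have all $a_j+1$ prime, and for $m\ge3$ they should rarely overlap. We do not prove such a lower bound.

\section{Notation}
The letter $p$ always denotes a prime, $\mathbb{P}$ is the set of primes, and $\mathbf{1}_{\mathbb{P}}$ is its indicator function. The functions $\phi$, $\mu$, $\tau$ and $\omega$ are Euler's function, the M\"obius function, the number of divisors and the number of distinct prime factors. We write $(a,b)$ and $[a,b]$ for the greatest common divisor and least common multiple of two integers, and $v_p$ for the $p$-adic valuation. An integer is \textit{$z$-rough} if it has no prime factor $p\le z$; thus $1$ is $z$-rough.

Unless stated otherwise, $o(\cdot)$ refers to $x\to\infty$. Graphs, regular sets and the parameters $m,k,r,\rho$ are held fixed, and implied constants may depend on them. Constants described as absolute do not. Unlabelled sums over $n$ run over $x<n\le 2x$.

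\section{Outline}
The neighbours of a prime $p$ are the odd primes $p\pm d$ with $d|p-1$. To exhibit a finite component we must therefore produce some primes, and we must also rule out a list of further primes which depends on the factorizations of their predecessors.

We first construct linear functions $A_1,\dots,A_k$ on which the relation $\sim$ realizes any prescribed graph. Each $A_i$ has a fixed divisor $s_i$. We apply the multidimensional Selberg sieve of Maynard \cite{MaynardGaps} and Tao to the $2k$ functions $A_i+1$ and $A_i/s_i$, although we look for primes only among the first $k$. This gives $\gg x/(\log x)^{2k}$ integers $n$ for which several $A_i(n)+1$ are prime and all $2k$ values are $x^\rho$-rough.

For such $n$ each $A_i(n)$ has boundedly many divisors. An upper bound sieve then shows that an unwanted neighbour costs almost a further factor of $\log x$. Comparing counts in this way is an idea of Pintz \cite{Pintz}, who used it to obtain consecutive primes. Here the unwanted prime may depend on a divisor as large as $\sqrt{x}$, and we sum over that divisor.

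To control the graph on the primes that we find, we divide $\{1,\dots,k\}$ into blocks indexed by vertices of $\Gamma$. As in the work of Banks, Freiberg and Maynard \cite{BFM}, an upper bound for pairs of primes stops the primes from collecting in a few blocks. With about $m$ primes and a large multiple of $m^2$ blocks, we can insist that no block contains two.

Theorem \ref{thm:Cliques} rests on a difference between edges and triangles. Most $3$-cliques have small height, and it follows that most $m$-cliques have one of a few shapes. Each shape gives only the two-parameter family \eqref{eq:Param}, which we sieve in whichever parameter is longer.

\section{Proof of Theorems \ref{thm:Main}, \ref{thm:Complete}, \ref{thm:Variety} and \ref{thm:Cliques}}
We deduce the theorems from five propositions, which are proved in Section \ref{sec:Props}. The first three are used for Theorem \ref{thm:Main}.

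\begin{proposition}\label{prop:Weights}
There are absolute constants $c_1,C_1,r_0>0$ as follows. Let $\mathcal{L}$ be a regular set of $r\ge r_0$ functions. Then there are weights $w_n$ with $0\le w_n\ll\prod_{i=1}^r\tau(L_i(n))^2$ and $S:=\sum_nw_n\asymp x/(\log x)^r$ such that, for large $x$:
\begin{enumerate}
\item For each $i$ we have
\[\sum_n\mathbf{1}_{\mathbb{P}}(L_i(n))w_n\ge c_1\frac{\log r}{r}S.\]
\item For $i\ne j$ we have
\[\sum_n\mathbf{1}_{\mathbb{P}}(L_i(n))\mathbf{1}_{\mathbb{P}}(L_j(n))w_n\le C_1\Bigl(\frac{\log r}{r}\Bigr)^2S.\]
\item For each $i$ and each fixed $0<\rho\le1/20$ we have
\[\sum_n\#\{p\le x^\rho:p|L_i(n)\}\,w_n\ll\rho^2S,\]
with an implied constant independent of $\rho$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:Realize}
Let $\Gamma'$ be a graph on $\{1,\dots,k\}$. There are positive multiples of $6$, say $b_1<\dots<b_k<Q$, such that the following hold with $A_i(n)=Qn+b_i$ and $s_i=(Q,b_i)$.
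\begin{enumerate}
\item For all $n\in\mathbb{N}$ and $i\neq j$, we have $A_i(n)\sim A_j(n)$ if and only if $ij$ is an edge of $\Gamma'$.
\item The $2k$ functions $L_i=A_i+1$ and $L_{k+i}=A_i/s_i$ $(1\le i\le k)$ form a regular set.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:Isolate}
Let $A_i,L_i$ be as in Proposition \ref{prop:Realize}, and fix $0<\rho\le1/20$. Call $n\in(x,2x]$ exceptional if $L_1(n),\dots,L_{2k}(n)$ are all $x^\rho$-rough and there is a prime $q\notin\{L_1(n),\dots,L_k(n)\}$ such that
\[L_1(n)<q<L_k(n)\qquad\text{or}\qquad q-1\sim A_i(n)\text{ for some }i.\]
The number of exceptional $n$ is $\ll x(\log\log x/\log x)^{2k+1}$.
\end{proposition}

The remaining two propositions are used for Theorem \ref{thm:Cliques}. In both we fix $m\ge3$ and put $\eta=1/(4m^3)$.

\begin{proposition}\label{prop:Shapes}
For $Y\ge1$, the number of integers $a\le x$ which lie in an $m$-clique whose shape has $\ell(\mathbf{h})>Y$ is $\ll x(\log x)Y^{-2\eta}$. Moreover, summing over all shapes of sets of $m$ integers, we have
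\[\sum_{\mathbf{h}}\ell(\mathbf{h})^{\eta-1}<\infty.\]
\end{proposition}

\begin{proposition}\label{prop:OneShape}
Fix $E>0$. Consider the $m$-cliques in $[\sqrt{x},2x]$ for which every $a_j+1$ is prime, written in the form \eqref{eq:Param}.
\begin{enumerate}
\item The number with $n\le(\log x)^{2E}$ is $\ll_E x(\log\log x)^{O(1)}/(\log x)^m$.
\item Uniformly over shapes with $\ell(\mathbf{h})\le(\log x)^E$, the number with shape $\mathbf{h}$ and $n>\ell(\mathbf{h})^2$ is $\ll_E\ell(\mathbf{h})^{\eta-1}x/(\log x)^{m-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $\lambda_0=C_2m$, where $C_2\ge8/c_1$ is a large absolute constant, and let
\[M=\lceil32C_1\lambda_0/c_1\rceil.\]
Let $k$ be the least multiple of $M^2$ with $2k\ge e^{\lambda_0}$, and put $\lambda=\log(2k)$. If $C_2$ is large enough then $2k\ge r_0$ and $\lambda_0\le\lambda\le2\lambda_0$. We choose the absolute constant $C$ so that $M\le Cm$, $M^2\le Cm^2$ and $2k\le\exp(Cm)$.

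Passing to an induced subgraph, we may suppose that $\Gamma$ has exactly $M^2$ vertices. We split $\{1,\dots,k\}$ into blocks of equal size, one for each vertex of $\Gamma$. We join $i$ and $j$ in $\Gamma'$ when their blocks correspond to adjacent vertices. Let $L_1,\dots,L_{2k}$ be given by Proposition \ref{prop:Realize}, and let $w_n$ be the corresponding weights from Proposition \ref{prop:Weights}.

Let $X_1(n)$ be the number of primes among $L_1(n),\dots,L_k(n)$. Let $X_2(n)$ be the number of pairs of these primes whose indices lie in the same block. Let $X_3(n)$ be the number of pairs $(i,p)$ with $i\le2k$, $p\le x^\rho$ and $p|L_i(n)$. We put
\[Z(n)=X_1-\frac{X_1(X_1-1)}{M}-m-M(X_2+X_3).\]
The first two terms together equal $X_1(M+1-X_1)/M$. This is positive only if $1\le X_1\le M$, and is then at most $X_1$. Hence $Z(n)\le M$ for all $n$, and
\begin{equation}\label{eq:Good}
Z(n)>0\quad\Longrightarrow\quad m<X_1\le M\quad\text{and}\quad X_2=X_3=0.
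\end{equation}

At most $k^2/M^2$ pairs of indices lie in a common block. Thus Proposition \ref{prop:Weights} gives
\begin{align*}
\sum_nX_1w_n&\ge\frac{c_1\lambda}{2}S,&\sum_nX_1(X_1-1)w_n&\le C_1\lambda^2S,\\
\sum_nX_2w_n&\le\frac{C_1\lambda^2}{M^2}S,&\sum_nX_3w_n&\ll\rho^2S.
\end{align*}
Our choices ensure that $2C_1\lambda^2/M\le c_1\lambda/8$ and $m\le c_1\lambda/8$. We fix $\rho$ so small that $M\sum_nX_3w_n\le c_1\lambda S/8$ for large $x$. Then
\[\sum_nZ(n)w_n\ge\frac{c_1\lambda}{8}S\gg\frac{x}{(\log x)^{2k}}.\]
If $Z(n)>0$ then every $L_i(n)$ is $x^\rho$-rough, so it has $O(1)$ divisors, and therefore $w_n\ll1$. It follows that $Z(n)>0$ for $\gg x/(\log x)^{2k}$ integers $n\in(x,2x]$. (This use of a penalty for small prime factors to remove the weights follows \cite[Section 6]{MaynardClusters}.) By Proposition \ref{prop:Isolate}, the same lower bound holds after we discard the exceptional $n$.

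For each remaining $n$, let $\mathcal{P}$ be the set of primes among $L_1(n),\dots,L_k(n)$. Since $n$ is not exceptional, $\mathcal{P}$ contains every neighbour of each of its members, and it consists of consecutive primes. By \eqref{eq:Good} it has between $m$ and $Cm$ elements, and these come from different blocks. By Proposition \ref{prop:Realize}, the graph on $\mathcal{P}$ is therefore isomorphic to the subgraph of $\Gamma$ induced on those blocks. Finally $\mathcal{P}\subseteq(Qn,Qn+Q]$, so different $n$ give disjoint sets. Replacing $x$ by $x/(3Q)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Complete}]
We take $\Gamma$ to be a complete graph in Theorem \ref{thm:Main}. Each set $\mathcal{P}$ is then complete, and so is a single component. One of the finitely many possible sizes must occur infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Variety}]
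Fix a graph $G$, which we may assume has $s\ge2$ vertices. Let $m$ be large, let $B=\lceil16Cm^2\rceil$, and let $\Gamma$ be a random graph on $B$ vertices in which the edges are present independently with probability $1/2$. We claim that, with probability tending to $1$ as $m\to\infty$,
\begin{enumerate}
\item[(a)] any two disjoint sets of $m$ vertices are joined by an edge;
\item[(b)] every set of $m$ vertices contains an induced copy of $G$.
\end{enumerate}
Indeed, (a) fails with probability at most $B^{2m}2^{-m^2}$. For (b), a greedy choice gives at least $\binom m2/\binom s2^2$ subsets of size $s$ in a given set of size $m$, no two of which share more than one vertex. These induce $G$ independently, each with probability at least $2^{-\binom s2}$. So (b) fails with probability at most $B^m\exp(-c_sm^2)$ for some $c_s>0$.

For any outcome $\Gamma$, we apply Theorem \ref{thm:Main} with $4m$ in place of $m$. Some induced subgraph $\Gamma_0$, with between $4m$ and $4Cm$ vertices, arises from infinitely many disjoint sets $\mathcal{P}$. Hence every component of $\Gamma_0$ occurs infinitely often as a component of $\mathcal{G}$.

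If (a) holds, then some component of $\Gamma_0$ has at least $m$ vertices. Otherwise a union of components would have size in $[m,2m)$, and it would not be joined to the more than $2m$ remaining vertices. Thus (a) implies that $\Gamma$ has an induced subgraph in $\mathcal{F}_v$ for some $v\in[m,4Cm]$. Together with (b), this proves the first claim.

A given graph on $v$ vertices is an induced subgraph of $\Gamma$ with probability at most $B^v2^{-\binom v2}$. Therefore, for large $m$,
\[\sum_{m\le v\le4Cm}\#\mathcal{F}_v\,B^v2^{-\binom v2}\ge\frac12.\]
Since $B\ll v^2$ in this range, the largest term gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cliques}]
We may ignore primes $p\le2\sqrt{x}+1$. For any other $m$-symmetric prime $p\le x$, the integer $p-1$ lies in an $m$-clique in $[\sqrt{x},2x]$ with every $a_j+1$ prime. Put $E=m/(2\eta)$. By Proposition \ref{prop:Shapes}, cliques with $\ell(\mathbf{h})>(\log x)^E$ account for $\ll x/(\log x)^{m-1}$ primes $p$.

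Every other clique falls under one of the two parts of Proposition \ref{prop:OneShape}. The number of them is therefore
\[\ll\frac{x(\log\log x)^{O(1)}}{(\log x)^m}+\frac{x}{(\log x)^{m-1}}\sum_{\mathbf{h}}\ell(\mathbf{h})^{\eta-1}\ll\frac{x}{(\log x)^{m-1}},\]
by Proposition \ref{prop:Shapes} again. Each clique accounts for at most $m$ primes, and $\pi(x)\asymp x/\log x$.
\end{proof}

\section{Initial Considerations}\label{sec:Initial}
We now define the weights of Proposition \ref{prop:Weights}. Fix a regular set $\mathcal{L}=\{L_1,\dots,L_r\}$ and let $R=x^{1/20}$. For a smooth compactly supported function $F:\mathbb{R}^r\to\mathbb{R}$, let
\[\Lambda_F(n)=\sum_{d_1|L_1(n)}\dots\sum_{d_r|L_r(n)}\mu(d_1)\cdots\mu(d_r)F\Bigl(\frac{\log d_1}{\log R},\dots,\frac{\log d_r}{\log R}\Bigr).\]
We write $F_i$ for the function of $r-1$ variables obtained by setting $t_i=0$, and $F_{ij}$ for the one obtained by setting $t_i=t_j=0$. For a function $F$ of any number $s$ of variables, we put
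\[I(F)=\int_{[0,\infty)^s}\Bigl(\frac{\partial^sF}{\partial t_1\cdots\partial t_s}\Bigr)^2dt_1\dots dt_s.\]

We take the mixed derivative of our function to be the one chosen in \cite[Section 7]{MaynardClusters}. Fix once and for all a smooth function $\psi:\mathbb{R}\to[0,1]$ which is supported on $[-1,1]$ and equals $1$ on $[-9/10,9/10]$. With $T=r\log r$ and $U=r^{-1/2}$, let
\begin{equation}\label{eq:FDef}
\kappa(t)=\frac{\psi(t/U)}{1+Tt},\qquad F^*(t_1,\dots,t_r)=\int_{t_1}^\infty\!\!\dots\int_{t_r}^\infty\psi\Bigl(\sum_{i=1}^ru_i\Bigr)\prod_{i=1}^r\kappa(u_i)\,du_i.
\end{equation}
This is smooth on $(-1/T,\infty)^r$ and vanishes if some $t_i\ge U$. After multiplying by a cutoff which equals $1$ on $[0,\infty)^r$, we may regard $F^*$ as a smooth compactly supported function on $\mathbb{R}^r$. On $[0,\infty)^r$ it vanishes when $\sum_it_i\ge1$. Our weights are
\[w_n=\Lambda_{F^*}(n)^2.\]
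Since $F^*$ is bounded, we have $0\le w_n\ll\prod_i\tau(L_i(n))^2$.

\section{Preparatory Lemmas}
\begin{lemma}\label{lem:Upper}
Fix $s\in\mathbb{N}$ and $0<\rho\le1$. Let $K_j(u)=\alpha_ju+\beta_j$ $(1\le j\le s)$ have integer coefficients, and suppose that
\[\Delta=\prod_j|\alpha_j|\prod_{i<j}|\alpha_i\beta_j-\alpha_j\beta_i|\ne0.\]
In any interval of length $y\ge2$, the number of integers $u$ for which every $K_j(u)$ is $y^\rho$-rough is
\[\ll_{s,\rho}\Bigl(\frac{\Delta}{\phi(\Delta)}\Bigr)^s\frac{y}{(\log y)^s}.\]
\end{lemma}
\begin{proof}
Such $u$ avoid $s$ distinct residue classes modulo each prime $p\nmid\Delta$ with $2s<p\le y^\rho$. By Brun's upper bound sieve \cite[Theorem 2.2]{HR}, their number is $\ll_s y\prod(1-s/p)$, the product being over these primes. Now use $1-s/p\le(1-1/p)^s$ and Mertens' theorem.
\end{proof}

The next lemma is a version for regular sets of standard estimates. We follow the Fourier-analytic method of \cite[Section 4]{Polymath}.

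\begin{lemma}\label{lem:Sums}
Let $F:\mathbb{R}^r\to\mathbb{R}$ be fixed, smooth and compactly supported, and suppose that $F$ vanishes at all points of $[0,\infty)^r$ with $\sum_jt_j\ge3$. Then, for each $i$ and uniformly for primes $p\le R$,
\begin{align}
\sum_n\Lambda_F(n)^2&=(\mathfrak{S}I(F)+o(1))\frac{x}{(\log R)^r},\label{eq:Plain}\\
\sum_n\mathbf{1}_{\mathbb{P}}(L_i(n))\Lambda_F(n)^2&=(\mathfrak{S}I(F_i)+o(1))\frac{x}{(\log x)(\log R)^{r-1}},\label{eq:Prime}\\
\sum_{n:\,p|L_i(n)}\Lambda_F(n)^2&\ll\frac{(\log p)^2}{p}\frac{x}{(\log R)^{r+2}}+R^7.\label{eq:Small}
\end{align}
\end{lemma}
\begin{proof}
We expand the square as a sum over square-free $d_j,e_j$. By regularity, the conditions $[d_j,e_j]\mid L_j(n)$ are soluble exactly when the numbers $[d_j,e_j]$ are coprime to $V$ and to each other. They then define one residue class modulo $q=\prod_j[d_j,e_j]\le R^6$. Each $q$ arises in at most $(3r)^{\omega(q)}$ ways. Replacing the number of $n$ in each class by $x/q$ therefore gives a total error $O(R^7)$.

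Since $e^{t_1+\dots+t_r}F(t)$ is smooth and compactly supported, there is a rapidly decreasing function $\Phi$ such that
\begin{equation}\label{eq:Fourier}
F(t)=\int_{\mathbb{R}^r}\Phi(\xi)\prod_{j=1}^re^{-(1+\mathrm{i}\xi_j)t_j}\,d\xi.
\end{equation}
Put $z_j=(1+\mathrm{i}\xi_j)/\log R$ and $z_j'=(1+\mathrm{i}\xi_j')/\log R$. The main term of \eqref{eq:Plain} is then
\begin{equation}\label{eq:Euler}
x\iint\Phi(\xi)\Phi(\xi')\prod_pE_p\,d\xi\,d\xi',
\end{equation}
where $E_p=1$ for $p|V$, and otherwise
\[E_p=1-\frac1p\sum_{j=1}^r\bigl(p^{-z_j}+p^{-z_j'}-p^{-z_j-z_j'}\bigr).\]
The product converges absolutely, and any subproduct is $\ll(\log R)^{3r}$. By the decay of $\Phi$, we may thus restrict to $|\xi|,|\xi'|\le\sqrt{\log R}$ with an error which saves any power of $\log R$. Let
\[Z_p=\prod_{j=1}^r\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}}.\]
Uniformly we have $|Z_p|\asymp1$ and $E_p/Z_p=1+O(p^{-2})$. In the restricted range all $z_j,z_j'$ are $o(1)$, so $\prod_pE_p/Z_p=\mathfrak{S}+o(1)$, and
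\begin{equation}\label{eq:Zeta}
\prod_pZ_p=\prod_{j=1}^r\frac{\zeta(1+z_j+z_j')}{\zeta(1+z_j)\zeta(1+z_j')}=\frac{1+o(1)}{(\log R)^r}\prod_{j=1}^r\frac{(1+\mathrm{i}\xi_j)(1+\mathrm{i}\xi_j')}{2+\mathrm{i}\xi_j+\mathrm{i}\xi_j'}.
\end{equation}
The integral of the last product against $\Phi(\xi)\Phi(\xi')$ over $\mathbb{R}^{2r}$ is $I(F)$. This follows on differentiating \eqref{eq:Fourier} once in each variable, squaring, and integrating over $[0,\infty)^r$. This proves \eqref{eq:Plain}.

The sum in \eqref{eq:Small} is empty if $p|V$. Otherwise, the condition $p|L_i(n)$ changes only the factor at $p$ in \eqref{eq:Euler}, which becomes
\[\frac{(1-p^{-z_i})(1-p^{-z_i'})}{p}\ll\frac{(\log p)^2}{p(\log R)^2}|1+\mathrm{i}\xi_i||1+\mathrm{i}\xi_i'|.\]
In the restricted range the product of the other factors is at most a constant times the absolute value of \eqref{eq:Zeta}, and elsewhere it is $\ll(\log R)^{3r}$. This gives \eqref{eq:Small}.

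In \eqref{eq:Prime} only $d_i=e_i=1$ contribute, because $L_i(n)>R^3$. By regularity, the remaining conditions place $L_i(n)$ in a reduced residue class modulo $\alpha_iq$. The number of $n$ in question is $P/\phi(q)+O(\mathcal{E}_q)$, where
\[P=\frac{1}{\phi(\alpha_i)}\int_{L_i(x)}^{L_i(2x)}\frac{dt}{\log t}=(1+o(1))\frac{V}{\phi(V)}\frac{x}{\log x},\]
and $\mathcal{E}_q$ is the largest such error over reduced classes. Trivially $\mathcal{E}_q\ll x/\phi(q)$. Since $R^6=x^{3/10}$, the Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport} gives $\sum_{q\le R^6}\mathcal{E}_q\ll_B x/(\log x)^B$ for every $B$. By the Cauchy--Schwarz inequality, $\sum_{q\le R^6}\mu^2(q)(3r)^{\omega(q)}\mathcal{E}_q$ also saves any power of $\log x$.

We evaluate the main term as before, with $F_i$, $r-1$ and $1/(p-1)$ in place of $F$, $r$ and the coefficient $1/p$ in $E_p$. It equals $P(\mathfrak{S}'I(F_i)+o(1))/(\log R)^{r-1}$, where
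\[\mathfrak{S}'=\Bigl(\frac{V}{\phi(V)}\Bigr)^{r-1}\prod_{p\nmid V}\Bigl(1-\frac{r-1}{p-1}\Bigr)\Bigl(1-\frac1p\Bigr)^{1-r}=\frac{\phi(V)}{V}\mathfrak{S}.\]
This gives \eqref{eq:Prime}.
\end{proof}

\begin{lemma}\label{lem:Integrals}
For large $r$ and $i\ne j$ we have $I(F^*)>0$ and
\[\frac{I(F^*_i)}{I(F^*)}\ge\frac{\log r}{20r},\qquad\frac{I(F^*_{ij})}{I(F^*)}\le\Bigl(\frac{\log r}{r}\Bigr)^2.\]
\end{lemma}
\begin{proof}
In this proof $o(1)$ refers to $r\to\infty$. From \eqref{eq:FDef} we have
\[\gamma_1:=\int_0^\infty\kappa(t)\,dt=\frac{1+o(1)}{2r},\qquad\gamma_2:=\int_0^\infty\kappa(t)^2dt=\frac{1+o(1)}{r\log r},\]
and $\int_0^\infty t\kappa(t)^2dt\le T^{-2}\log(1+TU)$. A random variable on $[0,\infty)$ with density $\kappa^2/\gamma_2$ therefore has mean at most $(1+o(1))/(2r)$. By Markov's inequality, a sum of at most $r$ independent copies is at most $4/5$ with probability at least $1/4$.

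We may assume that $U\le1/10$. The factor $\psi(\sum_ju_j)$ is then equal to $1$ whenever $r-1$ of the variables have sum at most $4/5$ and the other is at most $U$. It follows that
\[\frac{\gamma_2^r}{4}\le I(F^*)\le\gamma_2^r,\qquad I(F_i^*)\ge\frac{\gamma_1^2\gamma_2^{r-1}}{4},\qquad I(F^*_{ij})\le\gamma_1^4\gamma_2^{r-2}.\]
Since $\gamma_1^2/\gamma_2=(1+o(1))(\log r)/(4r)$, the lemma follows.
\end{proof}

The last two lemmas concern cliques of integers. We will use the estimate
\begin{equation}\label{eq:deH}
\sum_{\substack{d,e\ge1\\d+e=H}}\frac{1}{deH}=\frac{2}{H^2}\sum_{d<H}\frac1d\ll H^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:Triangles}
For $y\ge2$ and $D\ge1$, the number of $3$-cliques in $[1,y]$ of height greater than $D$ is $\ll y(\log y)D^{-1/2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:Param}, a $3$-clique of height $H$ has the form $\{gn,\,g(n+d),\,g(n+H)\}$. Here $H=d+e$ with $d,e,H$ pairwise coprime, and
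\[d\mid n,\qquad H\mid n,\qquad e\mid n+d.\]
Fix $g$ and $H$, and put $N=y/g$, so that $n+H\le N$. It suffices to show that there are $\ll NH^{-3/2}$ choices for $(n,d)$, since we can then sum over $H>D$ and $g\le y$.

Suppose first that $H\le N^{1/3}$. Given $d$, the integer $n$ lies in one residue class modulo $deH\le N$, so there are at most $2N/(deH)$ choices for it. The claim follows from \eqref{eq:deH}.

Now suppose that $H>N^{1/3}$. If $d\ge e$, we write $n=cdH$. Then $n+d=d(cH+1)$, so $e\mid cH+1$. If $e>d$, we write $n+H=ceH$. Then $n+d=e(cH-1)$, so $d\mid cH-1$. In either case $1\le c\le2N/H^2$ and $1\le cH\pm1\le N+1$. The pair $(n,d)$ is determined by $c$ and a divisor of $cH\pm1$. By the divisor bound there are $\ll N^{1/6}\cdot N/H^2\le NH^{-3/2}$ choices.
\end{proof}

\begin{lemma}\label{lem:Height}
Let $a$ belong to a set of $m\ge3$ integers with shape $\mathbf{h}$. Then some three-element subset containing $a$ has height at least $\ell(\mathbf{h})^{1/m^3}$.
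\end{lemma}
\begin{proof}
Let $H\ge2$ be the greatest height of such a subset, and fix an element $a'\ne a$. For each of the other $m-2$ elements $b$, the fraction $(b-a)/(a'-a)$ in lowest terms has numerator and denominator at most $H$ in absolute value. Let $J\le H^{m-2}$ be the product of these denominators. All differences in the set are integer multiples of $|a'-a|/J$, and they are at most $2H|a'-a|$. Hence $h_m\le2HJ\le H^m$, and $\ell(\mathbf{h})\le h_m^{m^2}\le H^{m^3}$.
\end{proof}

\section{Proof of Propositions}\label{sec:Props}
\begin{proof}[Proof of Proposition \ref{prop:Weights}]
We use the weights of Section \ref{sec:Initial}. By \eqref{eq:Plain} and Lemma \ref{lem:Integrals},
\[S=(1+o(1))\mathfrak{S}I(F^*)\frac{x}{(\log R)^r}\asymp\frac{x}{(\log x)^r}.\]
Since $\log R/\log x=1/20$, part (1) follows from \eqref{eq:Prime} and Lemma \ref{lem:Integrals} with $c_1=1/500$.

For part (2), let $\widetilde{F}(t)=\psi(t_i)\psi(t_j)F^*_{ij}$, where $F^*_{ij}$ is evaluated at the other $r-2$ variables. This function satisfies the hypotheses of Lemma \ref{lem:Sums}. If $L_i(n)$ and $L_j(n)$ are both prime, then only $d_i=d_j=1$ contribute to $\Lambda_{F^*}(n)$ and to $\Lambda_{\widetilde{F}}(n)$, so these are equal. The sum in (2) is therefore at most
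\[\sum_n\Lambda_{\widetilde{F}}(n)^2=\Bigl(\frac{I(\widetilde{F})}{I(F^*)}+o(1)\Bigr)S.\]
We have $I(\widetilde{F})=I(F^*_{ij})(\int_0^\infty\psi'(t)^2dt)^2$, so Lemma \ref{lem:Integrals} gives (2) with an absolute constant $C_1$.

Finally, we sum \eqref{eq:Small} over $p\le x^\rho\le R$. Since $\sum_{p\le x^\rho}(\log p)^2/p\ll\rho^2(\log x)^2$, the sum in (3) is $\ll\rho^2x/(\log x)^r+R^8$. This is $\ll\rho^2S$ once $x$ is large in terms of $\rho$.
\end{proof}

The next proof is a construction by congruences in the spirit of \cite{HB} and \cite{Kalmynin}. We need it to control the shifts $A_i+1$ as well as the $A_i$ themselves.

\begin{proof}[Proof of Proposition \ref{prop:Realize}]
Let $W=\prod_{p\le3k}p$. We first choose positive integers $u_1<\dots<u_k$, with gaps greater than $W^k$, such that
\begin{equation}\label{eq:SmallPrimes}
u_j\equiv W^j\pmod{W^{k+1}},
\end{equation}
and such that the following holds.
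\begin{enumerate}
\item[$(*)$] If a prime $p>3k$ divides one of the differences $u_j-u_i$ with $i<j$, then it divides no other such difference, and it divides none of the numbers $u_l-u_{l'}+1$.
\end{enumerate}
Suppose that $u_1,\dots,u_{j-1}$ have been chosen with these properties, and let
\[\Pi_{j-1}=\prod_{\substack{l,l'\le j-1\\l\ne l'}}(u_l-u_{l'})(u_l-u_{l'}+1).\]
This is non-zero, since the differences are non-zero multiples of $W$. By the Chinese remainder theorem, we can choose a large $u_j$ satisfying \eqref{eq:SmallPrimes} such that $u_j-u_l\not\equiv0,\pm1\pmod p$ for all $l<j$ and all $p>3k$ dividing $\Pi_{j-1}$. Indeed, fewer than $3k$ classes are excluded for each such prime.

These primes divide none of the new factors of $\Pi_j$, so $(*)$ continues to hold for them. Suppose instead that $p>3k$, $p\nmid\Pi_{j-1}$ and $u_j\equiv u_i\pmod p$ for some $i<j$. Then each new factor other than $\pm(u_j-u_i)$ is congruent modulo $p$ either to $1$ or to a factor of $\Pi_{j-1}$. So $(*)$ holds for $p$ too, and the induction is complete.

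Let $V$ be the product of the primes dividing $W\Pi_k$. We choose a positive integer $b\equiv0\pmod{W^{k+1}}$ which satisfies the following condition at each prime $p>3k$ dividing $V$.
\begin{itemize}
\item If $p\mid u_j-u_i$ for an edge $ij$ of $\Gamma'$, then $b\equiv-u_i\pmod{p^{v_p(u_j-u_i)}}$. By $(*)$ there is at most one such edge.
\item Otherwise, $b\not\equiv-u_l$ and $b\not\equiv-u_l-1\pmod p$ for every $l$.
\end{itemize}
We put $b_i=b+u_i$. We take $Q>b_k$ to be a power of $V$ which is divisible by all the differences $u_j-u_i$, and which satisfies $v_p(Q)>v_p(b_i)$ for all $i$ and all $p|V$. Since $6|W$, the integers $Q$ and $b_i$ are multiples of $6$.

Let $i<j$. Since $u_j-u_i$ divides $Q$, we have $A_i(n)\sim A_j(n)$ exactly when $u_j-u_i$ divides $b_i$. For $p\le3k$, \eqref{eq:SmallPrimes} gives $v_p(u_j-u_i)=i=v_p(b_i)$. If $ij$ is an edge, the choice of $b$ gives the required divisibility at all larger primes. If $ij$ is not an edge, then $u_j-u_i>W^k$ has a prime factor $p>3k$. By $(*)$ this prime falls under the second case above, so $p\nmid b_i$. This proves (1).

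For (2), each leading coefficient $Q$ or $Q/s_i$ has the same prime factors as $V$, and $b_i/s_i$ is coprime to $V$. We check that $p\nmid b_l+1$ whenever $p|V$. If $p\le3k$, this holds because $p|b_l$. If $p$ belongs to an edge $ij$, then $b_l+1\equiv u_l-u_i+1\not\equiv0\pmod p$ by $(*)$. In the remaining case it holds by the choice of $b$.

Finally, let $p\nmid V$. The $2k$ functions vanish modulo $p$ when $Qn+b$ is congruent to $-u_i-1$ or $-u_i$ respectively. These $2k$ classes are distinct because $p\nmid\Pi_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Isolate}]
Let $n$ be exceptional, and let $q$ be a corresponding prime. Since $q>A_1(n)/2$, the prime $q$ is $x^\rho$-rough.

Suppose that $q-1\sim A_i(n)$. Then $q=A_i(n)+1\pm d$ for some $d|A_i(n)$. Let $t$ be the smaller of $d$ and $A_i(n)/d$. Since $A_i=s_iL_{k+i}$, we can write $t=ef$, where $e|s_i$ and $f|L_{k+i}(n)$. Here $f\ll\sqrt{x}$, and $f$ is $x^\rho$-rough. Thus $q=K(n)$, where
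\begin{equation}\label{eq:K}
K=A_i+1\pm t\qquad\text{or}\qquad K=\Bigl(1\pm\frac1t\Bigr)A_i+1.
\end{equation}
If instead $L_1(n)<q<L_k(n)$, then $q=K(n)$ for one of the $O(1)$ functions $K=A_1+c$ with $0<c<Q$. In this case we take $i=f=1$. In all cases there are $O(1)$ possibilities for $i$ and $K$ once $f$ is given.

The function $K$ is not the constant $1$, and it is not one of the even-valued functions $A_j$. By hypothesis it is not one of the functions $A_j+1$. We claim that it is not proportional to any $A_j$ or $A_j+1$. This is now clear if $K$ has leading coefficient $Q$. Otherwise $K$ is of the second type in \eqref{eq:K}, and so is a multiple of $A_i+t/(t\pm1)$. The number $t/(t\pm1)$ lies in $(0,2]$ and is not equal to $1$. It is therefore not an integer congruent to $0$ or $1$ modulo $6$. Since $A_j-A_i$ is a constant multiple of $6$, the claim follows.

Now fix $f$, $i$ and $K$. As $(f,V)=1$, the condition $f|L_{k+i}(n)$ means that $n=n_0+fu$, where $0\le n_0<f$ is fixed and $u$ lies in an interval of length $x/f\gg\sqrt{x}$. Consider the $2k+1$ functions
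\[L_j\quad(j\ne k+i),\qquad L_{k+i}/f,\qquad K.\]
These are non-constant linear functions of $u$ with integer coefficients; for $K$ we use $A_i/t=(s_i/e)(L_{k+i}/f)$. Their coefficients are $x^{O(1)}$, no two of them are proportional, and at the exceptional $n$ in question all their values are $x^\rho$-rough. In the notation of Lemma \ref{lem:Upper} we have $\Delta/\phi(\Delta)\ll\log\log x$. The number of such $n$ is therefore
\[\ll\frac{x}{f}\Bigl(\frac{\log\log x}{\log x}\Bigr)^{2k+1}.\]
We conclude by summing over $f$, since
\[\sum_{\substack{f\le x\\ f\text{ is $x^\rho$-rough}}}\frac1f\le\prod_{x^\rho<p\le x}\Bigl(1-\frac1p\Bigr)^{-1}\ll1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Shapes}]
Suppose that $a\le x$ lies in an $m$-clique with $\ell(\mathbf{h})>Y$. By Lemma \ref{lem:Height}, $a$ lies in a $3$-clique of height greater than $Y^{4\eta}$, and this clique is contained in $[1,2x]$. The first claim now follows from Lemma \ref{lem:Triangles}.

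For the second claim, consider the shapes with $Y<\ell(\mathbf{h})\le2Y$. By Lemma \ref{lem:Height}, three of the $h_j$ form a set with shape $(0,d,H)$, where $H=d+e>Y^{4\eta}$. The integers $d,e,H$ are pairwise coprime, and each divides a difference of the $h_j$. Hence $deH\mid\ell(\mathbf{h})$. By \eqref{eq:deH}, the number of possible values of $\ell(\mathbf{h})$ is at most
\[\sum_{H>Y^{4\eta}}\ \sum_{d+e=H}\frac{2Y}{deH}\ll Y^{1-2\eta}.\]
Since $h_2,\dots,h_m$ all divide $\ell(\mathbf{h})$, each value $\ell$ comes from at most $\tau(\ell)^{m-1}\ll Y^{\eta/2}$ shapes. These shapes therefore contribute $\ll Y^{-\eta/2}$ to the sum. Summing over $Y=1,2,4,\dots$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:OneShape}]
All the primes involved exceed $\sqrt{x}$, so we may apply Lemma \ref{lem:Upper} with $\rho=1/3$ to any interval of length at most $2x$.

First fix a shape $\mathbf{h}$ and an integer $n\le2\sqrt{x}$ satisfying the divisibility conditions in \eqref{eq:Param}. We sieve the functions $(n+h_j)g+1$ over $g\le2x/n$. Since $h_j-h_i$ divides $n+h_i$, every prime factor of $\Delta$ divides $\prod_j(n+h_j)$. The number of $g$ is therefore
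\begin{equation}\label{eq:FixedN}
\ll\frac{x}{n(\log x)^m}\prod_{j=1}^m\Bigl(\frac{n+h_j}{\phi(n+h_j)}\Bigr)^m\ll\frac{x}{(\log x)^m}\sum_{j=1}^m\frac{1}{n+h_j}\Bigl(\frac{n+h_j}{\phi(n+h_j)}\Bigr)^{m^2}.
\end{equation}
In the last step we used $h_j\le n$.

Given $n$, there are at most $\tau(n)^{m-1}$ possible shapes, because $h_2,\dots,h_m$ divide $n$. Thus the count in part (1) is
\[\ll\frac{x(\log\log x)^{m^2}}{(\log x)^m}\sum_{n\le(\log x)^{2E}}\frac{\tau(n)^{m-1}}{n}\ll_E\frac{x(\log\log x)^{O(1)}}{(\log x)^m}.\]

For part (2), write $\ell=\ell(\mathbf{h})$, and let $n_0\pmod\ell$ be the residue class to which $n$ is confined. Suppose first that $g\le\sqrt{x}$. We fix $g$, write $n=n_0+\ell u$, and sieve the functions $g(n_0+\ell u+h_j)+1$ over an interval of length $2x/(g\ell)\ge x^{1/3}$. Every prime factor of $\Delta$ now divides $g\ell$. The number of these cliques is
\begin{equation}\label{eq:SmallG}
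\ll\Bigl(\frac{\ell}{\phi(\ell)}\Bigr)^m\frac{x}{\ell(\log x)^m}\sum_{g\le\sqrt{x}}\frac1g\Bigl(\frac{g}{\phi(g)}\Bigr)^m\ll\Bigl(\frac{\ell}{\phi(\ell)}\Bigr)^m\frac{x}{\ell(\log x)^{m-1}}.
\end{equation}

If $g>\sqrt{x}$ then $\ell^2<n\le2\sqrt{x}$, and we sum \eqref{eq:FixedN} over $n\equiv n_0\pmod\ell$. Let $\beta$ be the multiplicative function supported on square-free integers with $\beta(p)=(p/(p-1))^{m^2}-1$. Then $0\le\beta(f)\ll f^{-1/2}$, and for every $v\in\mathbb{N}$
\[\Bigl(\frac{v}{\phi(v)}\Bigr)^{m^2}\le\Bigl(\frac{\ell}{\phi(\ell)}\Bigr)^{m^2}\sum_{\substack{f|v\\(f,\ell)=1}}\beta(f).\]
For $Y\ge\ell^2$ and any residue class $c\pmod\ell$ we have
\[\sum_{\substack{Y<v\le2Y\\v\equiv c\ (\mathrm{mod}\ \ell)}}\ \sum_{\substack{f|v\\(f,\ell)=1}}\beta(f)\le\sum_{f\le2Y}\beta(f)\Bigl(\frac{Y}{f\ell}+1\Bigr)\ll\frac{Y}{\ell}+Y^{1/2}\ll\frac{Y}{\ell}.\]
We apply this with $v=n+h_j$ in each of $O(\log x)$ dyadic ranges. By \eqref{eq:FixedN}, the cliques with $g>\sqrt{x}$ number
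\[\ll\Bigl(\frac{\ell}{\phi(\ell)}\Bigr)^{m^2}\frac{x}{\ell(\log x)^{m-1}}.\]
Since $(\ell/\phi(\ell))^{m^2}\ll\ell^\eta$, this and \eqref{eq:SmallG} give part (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFM} W.~D. Banks, T.~Freiberg and J.~Maynard, On limit points of the sequence of normalized prime gaps, \textit{Proc. Lond. Math. Soc. (3)} \textbf{113} (2016), 515--539.

\bibitem{BPP} W.~Banks, P.~Pollack and C.~Pomerance, Symmetric primes revisited, \textit{Integers} \textbf{19} (2019), Paper A54; arXiv:1908.06161.

\bibitem{Davenport} H.~Davenport, \textit{Multiplicative Number Theory}, third edition, Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{FLP} P.~Fletcher, W.~Lindgren and C.~Pomerance, Symmetric and asymmetric primes, \textit{J. Number Theory} \textbf{58} (1996), 89--99.

\bibitem{HR} H.~Halberstam and H.-E. Richert, \textit{Sieve Methods}, Academic Press, London, 1974.

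\bibitem{HB} D.~R. Heath-Brown, The divisor function at consecutive integers, \textit{Mathematika} \textbf{31} (1984), 141--149.

\bibitem{Kalmynin} A.~Kalmynin, On the symmetry graph of prime numbers, \textit{Integers} \textbf{21} (2021), Paper A2.

\bibitem{MaynardGaps} J.~Maynard, Small gaps between primes, \textit{Ann. of Math. (2)} \textbf{181} (2015), 383--413.

\bibitem{MaynardClusters} J.~Maynard, Dense clusters of primes in subsets, \textit{Compos. Math.} \textbf{152} (2016), 1517--1554.

\bibitem{Pintz} J.~Pintz, Polignac numbers, conjectures of Erd\H{o}s on gaps between primes, arithmetic progressions in primes, and the bounded gap conjecture, in \textit{From Arithmetic to Zeta-Functions}, Springer, Cham, 2016, 367--384.

\bibitem{Polymath} D.~H.~J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes, \textit{Res. Math. Sci.} \textbf{1} (2014), Article 12.
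\end{thebibliography}
\end{document}
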